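\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{The Soliton Solutions of the Kac-Wakimoto Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\maketitle

\begin{abstract}
We determine which solitons of the $(3+1)$-dimensional eighth-order Kac-Wakimoto equation can be superposed. We show that its three-soliton condition, which is known to fail generically, is the vanishing of an explicit $6\times6$ determinant. For every $N\geq5$ we prove that $N$ nonresonant solitons form an $N$-soliton solution if and only if their wave vectors lie on one curve of an explicit five-parameter family, or on one curve of a three-parameter family of Boussinesq type. The bound $N\geq 5$ is sharp.
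\end{abstract}

\section{Introduction}

A nonlinear wave equation in bilinear form is Hirota integrable if any number of its one-soliton solutions can be combined into a multi-soliton solution \cite{Hirota}, \cite{Hietarinta}. Such equations are rare in higher dimensions. An equation which fails this test may still have large families of multi-soliton solutions, and then the problem is to find all of them. In this paper we consider the Kac-Wakimoto (KW) equation
\begin{equation}\label{KW}
(D_x^8-280\sqrt6\,D_x^3D_y+210D_z^2-240\sqrt2\,D_xD_t)\{f\cdot f\}=0,
\end{equation}
where $D$ is the Hirota operator, so that $P(D)\{e^{p\cdot \mathbf x}\cdot e^{q\cdot \mathbf x}\}=P(p-q)e^{(p+q)\cdot \mathbf x}$ for any polynomial $P$.

In \cite{KW}, Kac and Wakimoto obtain (\ref{KW}) from the affine Lie algebra $E_6^{(1)}$ and construct multi-soliton solutions with vertex operators. Their wave vectors run over finitely many fixed curves. Dodd \cite{Dodd} studies one- and two-soliton solutions with general wave vectors, and further particular solutions are given in \cite{WPZ}. Sakovich \cite{Sakovich} shows that the equation fails the Painlev\'e test; see also \cite{Singh}. Pekcan \cite{Pekcan} exhibits three wave vectors which violate the three-soliton condition, so the equation is not Hirota integrable. Recently Shi \cite{Shi1}-\cite{Shi3} has studied the soliton conditions on whole components of the dispersion variety of a general bilinear equation, and Theorem 1.4 of \cite{Shi3} also implies that (\ref{KW}) is not Hirota integrable. These results do not decide which solitons of (\ref{KW}) can be superposed.

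Here we answer this question for nonresonant solitons, when their number $N$ is $3$ or at least $5$. We write the three-soliton condition as a determinant (Theorem \ref{T1}), construct two families of curves on which all soliton conditions hold (Theorem \ref{T2}), and prove that for $N\geq5$ there are no other $N$-soliton solutions (Theorem \ref{T3}). For $N=4$ there are others (Proposition \ref{sharp}). The wave vectors of an $N$-soliton solution, $N=3$ or $N\geq 5$, thus have exactly $N+5$ degrees of freedom. The vertex operators give $N$, and Hirota integrability would require $3N$.

Our existence proof is an induction on $N$ by counting zeros. This method goes back to Hirota \cite{Hirota} and to Newell and Zeng \cite{NZ}. Its combination with the fusion of two resonant solitons is used by Shi \cite{Shi1}-\cite{Shi3}, and we adapt it to curves of codimension two in the dispersion variety.

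\section{Soliton Solutions}

Let $p=(k,p^y,p^z,p^t)\in\C^4$ and $\theta=kx+p^yy+p^zz+p^tt+\theta^0$. We multiply the symbol of (\ref{KW}) by $6/35$ and write
\[
P(p)=\tfrac6{35}k^8-48\sqrt6\,k^3p^y+36(p^z)^2-\tfrac{288\sqrt2}{7}\,kp^t .
\]
The function $f=1+e^\theta$ is a solution if and only if $P(p)=0$. The field $2\partial_x^2\ln f$ is zero when $k=0$, so for a soliton we assume $k\ne0$. Put
\begin{equation}\label{coord}
s=k^2,\qquad v=-24\sqrt6\,p^y/k-\tfrac65k^4,\qquad w=6p^z/k .
\end{equation}
The dispersion relation determines $p^t$, and we identify the wave vector $p$ with the point $(k,v,w)\in\C^3$. Then $-p=(-k,v,w)$. Sums of points always mean sums of wave vectors. The components of $p$ are polynomials in $k,v,w$, so we may allow $k=0$ in identities. We give $k,w,v$ the weights $1,3,4$.

With $K=\sum k_i$ and $u_i=2v_i+\frac{12}5s_i^2$, the dispersion relations give
\begin{equation}\label{Psum}
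P\Big(\sum p_i\Big)=\tfrac6{35}\Big(K^8-K\sum k_i^7\Big)+K\sum k_i(K^2-s_i)u_i-\sum_{i<j}k_ik_j(w_i-w_j)^2 .
\end{equation}
This is unchanged if the same constant is added to all $w_i$. We call this operation a \emph{shift}. For two solitons (\ref{Psum}) becomes
\begin{equation}\label{R}
P(p_1+p_2)=k_1k_2R(p_1,p_2),\qquad R(p_1,p_2)=6(k_1+k_2)^2m_{12}+n_{12},
\end{equation}
where $m_{12}=m(p_1,p_2)$ and $n_{12}=n(p_1,p_2)$ are
\[
m_{12}=s_1^2+s_1s_2+s_2^2+\tfrac12(v_1+v_2),\qquad n_{12}=(s_1-s_2)(v_1-v_2)-(w_1-w_2)^2 .
\]
The two-soliton phase factor is $A_{12}=A(p_1,p_2)=R(p_1,-p_2)/R(p_1,p_2)$.

We call $p_1,\dots,p_N$ \emph{nonresonant} if $k_i\neq0$ and $P(p_i\pm p_j)\ne0$ for $i\neq j$. An \emph{$N$-soliton solution} is a function
\[
f=\sum_{I\subset\{1,\dots,N\}}A_I\exp\sum_{i\in I}\theta_i,\qquad A_\emptyset=A_{\{i\}}=1,
\]
with constants $A_I$, which solves (\ref{KW}) for all values of the phases $\theta_i^0$. Suppose that the wave vectors are nonresonant, and expand (\ref{KW}) in the $e^{\theta_i}$. The monomials in which exactly two exponents equal $1$ force $A_I=\prod_{i<j\in I}A_{ij}$. The other monomials give Hirota's conditions: the function
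\[
\Phi_N=\sum_IP\Big(\sum_{i\in I}p_i-\sum_{i\notin I}p_i\Big)A_IA_{I^c}=\frac{H_N}{\prod_{i<j}R(p_i,p_j)}
\]
and its analogues for all subsets of the wave vectors must vanish. Here
\begin{equation}\label{H}
H_N=\sum_{\sigma\in\{\pm1\}^N}P\Big(\sum\sigma_ip_i\Big)\prod_{i<j}R(\sigma_ip_i,-\sigma_jp_j).
\end{equation}
We have $H_1=H_2=0$. The following properties are read off from these formulas; for (b)-(d) compare \cite[Section 2]{Shi3}.

\medskip
\noindent(a) $H_N$ is a symmetric polynomial in the triples $(s_i,v_i,w_i)$, homogeneous of weight $8+3N(N-1)$ and invariant under shifts.

\smallskip
\noindent(b) For $k_N=0$ we have $H_N=2H_{N-1}\prod_{j<N}R(p_j,p_N)$. For $p_N=p_{N-1}$, $H_N$ is a multiple of $H_{N-2}$, since $R(p,-p)=0$.

\smallskip
\noindent(c) If three wave vectors with $k_i\ne0$ satisfy $p_1+p_2+p_3=0$, then
\[
H_3(p_1,p_2,q)=2k_3k_qR(p_1,-p_2)\Big[\prod_{i=1}^3R(p_i,q)-\prod_{i=1}^3R(p_i,-q)\Big].
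\]
(d) Write $\Phi_N=A_{12}\Phi_N^++\Phi_N^-$, where $\Phi_N^\pm$ do not contain $A_{12}$. Let $R(p_1,p_2)=0$, and let $k_1+k_2$ and all $k_j$ be nonzero. Suppose that $R(p,p_j)\neq0$ for $p=p_1,p_2,p_1+p_2$ and $j\geq3$. The equation $\Phi_3^+(p_1,p_2,p_j)=0$ says that $A(p_1+p_2,p_j)=A_{1j}A_{2j}$. If it holds for all $j\geq3$, then
\[
\Phi_N^+(p_1,\dots,p_N)=\Phi_{N-1}(p_1+p_2,p_3,\dots,p_N).
\]

Now we turn to the three-soliton condition. Put
\[
h=\tfrac12w^2+sv+s^3,\qquad F=v^2+6sh,\qquad G=6wh-2w^3,
\]
and attach to each soliton the row vectors
\begin{equation}\label{XY}
X(p)=(1,0,s,w,sw,F),\qquad Y(p)=(0,1,w,v,h,G).
\end{equation}
They span a plane $L(p)\subset\C^6$. We say that two subspaces \emph{meet} if they have a common nonzero vector. Let $\Delta(p_1,p_2,p_3)$ be the determinant with rows $X(p_1),Y(p_1),\dots,X(p_3),Y(p_3)$. It is symmetric and has weight $20$.

A shift by $c$ adds to the columns $\mathbf c_3,\dots,\mathbf c_6$ of (\ref{XY}) the columns $c\mathbf c_2$, $c\mathbf c_1$, $c\mathbf c_3+\frac12c^2\mathbf c_2$, and $6c\mathbf c_5+3c^2\mathbf c_3+c^3\mathbf c_2$, respectively. So it acts on all the planes $L(p)$ by the same unipotent linear map.

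Let $p$ and $q$ have coordinates $(s,v,w)$ equal to $(s,v,0)$ and $(s+\delta,v+\varepsilon,\omega)$, and let $m=m(p,q)=3s^2+v+3s\delta+\delta^2+\varepsilon/2$. The last four columns of the matrix with rows $X(q)-X(p)$, $Y(q)-Y(p)$ are
\begin{equation}\label{diff}
Z=\begin{pmatrix}\delta&\omega\\ \omega&\varepsilon\end{pmatrix},\qquad
Z\gamma+m\begin{pmatrix}0\\ \delta\end{pmatrix},\qquad
Z\gamma'+2m\begin{pmatrix}\varepsilon+3s\delta\\0\end{pmatrix},
\end{equation}
where $\det Z=n(p,q)$ and
\[
\gamma=\begin{pmatrix}\omega/2\\ s+\delta/2\end{pmatrix},\qquad
\gamma'=\begin{pmatrix}\omega^2+\delta\varepsilon+6\delta m+3s\varepsilon+6s(v+s^2)\\ \omega(3s+2\delta)\end{pmatrix}.
\]

\begin{Le}\label{pair}
If $q\ne\pm p$, then $L(p)+L(q)$ has dimension $3$ when $m(p,q)=n(p,q)=0$, and dimension $4$ otherwise. In particular the planes of two nonresonant solitons do not meet.
\end{Le}
\textbf{Proof.} If $n\neq0$, then $Z$ is invertible. If $n=0$, then $Z$ has rank one, and for $m=0$ so does the matrix (\ref{diff}). For $n=0$, $m\neq0$, the image of $Z$ does not contain $(0,\delta)^T$ if $\delta\neq0$, and does not contain $(\varepsilon,0)^T$ if $\delta=0$. $\Box$

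\begin{thm}\label{T1}
We have $H_3=-1152\,s_1s_2s_3\,\Delta$. Hence three nonresonant solitons of the KW equation form a three-soliton solution if and only if $\Delta(p_1,p_2,p_3)=0$.
\end{thm}
\textbf{Proof.} All sums below run over the cyclic permutations of $1,2,3$.

\emph{Step 1.} Put $e=s_1+s_2+s_3$, $\tau_{ij}=s_i+s_j$, $\nu_{ij}=n_{ij}/6$, and $E_{ij}=\tau_{ij}m_{ij}+\nu_{ij}$. Then $R(p_i,\pm p_j)=6(E_{ij}\pm2k_ik_jm_{ij})$, and (\ref{Psum}) gives
\[
P(p_1+p_2+p_3)=72es_1s_2s_3+6\sum k_1k_2(E_{12}+2k_1k_2m_{12}+2s_3t_{12}),
\]
where $t_{12}=m_{13}+m_{23}+3e\tau_{12}-(s_1-s_2)^2$. Only the terms even in every $k_i$ survive in (\ref{H}). Thus $H_3=8\cdot6^3\cdot24\,s_1s_2s_3S$ with
\begin{align*}
S={}&3e(E_{12}E_{13}E_{23}-8s_1s_2s_3m_{12}m_{13}m_{23})+\sum m_{13}m_{23}(E_{12}^2-4s_1s_2m_{12}^2)\\
&+\sum t_{12}(2s_3E_{12}m_{13}m_{23}-m_{12}E_{13}E_{23}).
\end{align*}
Let $\delta_i=s_i-s_3$, $\varepsilon_i=v_i-v_3$, $\omega_i=w_i-w_3$, and expand $S$ in the $\nu_{ij}$. The part of degree zero is $m_{12}m_{13}m_{23}$ times
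\[
\sum\big[(s_1-s_2)^2(m_{12}+3es_3)-(s_1-s_3)(s_2-s_3)t_{12}\big]=0 .
\]
In degree one, the coefficient of $m_{13}m_{23}\nu_{12}$ is
\[
2\tau_{12}m_{12}+3e\tau_{13}\tau_{23}+2s_3t_{12}-\tau_{13}t_{23}-\tau_{23}t_{13}=s_3\delta_1\delta_2+\tfrac12(\delta_1\varepsilon_2+\delta_2\varepsilon_1).
\]
The parts of degrees two and three are
\[
\sum(s_1-s_2)^2m_{12}\nu_{13}\nu_{23}+\sum m_{13}m_{23}\nu_{12}(\nu_{12}-\nu_{13}-\nu_{23})\quad\mbox{and}\quad 3e\nu_{12}\nu_{13}\nu_{23}.
\]
Since $n_{12}-n_{13}-n_{23}=2\omega_1\omega_2-\delta_1\varepsilon_2-\delta_2\varepsilon_1$, we get $H_3=576s_1s_2s_3T$, where
\begin{equation}\label{T}
T=en_{12}n_{13}n_{23}+2\sum(s_1-s_2)^2m_{12}n_{13}n_{23}+4\sum m_{13}m_{23}n_{12}B_3 .
\end{equation}
Here $B_3=\delta_1\varepsilon_2+\delta_2\varepsilon_1+\omega_1\omega_2+3s_3\delta_1\delta_2$, and $B_1,B_2$ are its cyclic images.

\emph{Step 2.} We show that $T=-2\Delta$ when $n_{13}=0$. We may take $w_3=0$ and, on a dense subset, $(\delta_1,\omega_1,\varepsilon_1)=(d,\lambda d,\lambda^2d)$. Write $s,\delta,\omega,\varepsilon,m,n$ for $s_3,\delta_2,\omega_2,\varepsilon_2,m_{23},n_{23}$, and put
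\begin{gather*}
\kappa=\lambda^2+3s,\qquad \rho=\kappa+3s+2d+2\delta,\qquad \chi=\delta-d-\lambda^2-s,\\
\Lambda=\varepsilon+\lambda\omega+\kappa\delta,\qquad \Lambda'=\varepsilon-2\lambda\omega+\lambda^2\delta .
\end{gather*}
Then $n_{12}=n-d\Lambda'$, $m_{12}=m+d\rho/2$, $B_3=d\Lambda$, and $B_1=-d(\Lambda+3d\chi)$. Hence
\[
T=2m_{13}d^2\big[n(n_{12}-\rho\Lambda-6m_{12}\chi)-2m\Lambda\Lambda'\big].
\]
In $\Delta$ we subtract the rows of $p_3$ from the others and use (\ref{diff}). Then we subtract $\lambda$ times the first row from the second, and add $2\lambda\kappa$ times the fifth column to the sixth. The second row now has the single nonzero entry $m_{13}d$, in the fifth column. Expanding along it gives
\[
\Delta=-m_{13}d^2\big[n\varphi-2m\Xi\big],\qquad \Xi=(\varepsilon+3s\delta)(\varepsilon-\lambda\omega)+\lambda\kappa\delta(\lambda\delta-\omega).
\]
Here $\varphi$ is $2\kappa m_{13}$ plus the difference of the values of $(1,\lambda)(\gamma'+2\lambda\kappa\gamma)$ at $p_1$ and at $p_2$, that is,
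\begin{align*}
\varphi={}&\lambda^2d(4d+6s+2\kappa)+(6d+2\kappa)m_{13}\\
&-\big[\omega^2+\delta\varepsilon+6\delta m+3s\varepsilon+\lambda\omega(3s+2\delta)+\lambda\kappa(\omega+\lambda\delta)\big].
\end{align*}
Now $T=-2\Delta$ follows from the two identities
\[
\Lambda\Lambda'=\Xi+2\lambda^2n,\qquad n_{12}-\rho\Lambda-6m_{12}\chi-4\lambda^2m=\varphi .
\]
Both are checked by expansion, with $n=\delta\varepsilon-\omega^2$, $m=m_0+3s\delta+\delta^2+\varepsilon/2$, $m_{13}=m_0+3sd+d^2+\lambda^2d/2$, and $m_0=3s^2+v_3$.

\emph{Step 3.} The symmetric polynomial $T+2\Delta$ of weight $20$ is divisible by the three irreducible polynomials $n_{ij}$ of weight $6$. So it is a constant multiple of $en_{12}n_{13}n_{23}$. Take $s_i=s$ and $v_i=-3s^2$ for all $i$, and let $\Omega=\prod_{i<j}(w_i-w_j)$. Then $m_{ij}=0$ and $T=en_{12}n_{13}n_{23}=-3s\Omega^2$. The determinant splits into two blocks, and
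\[
\Delta=\det(1,w_i,3sw_i^2)\det(1,w_i,\tfrac12w_i^2)=\tfrac32s\Omega^2 .
\]
Thus the constant is zero. $\Box$

\medskip
In the normalization of \cite{Pekcan}, the expression called (3SC) there equals $(2450/3)^2(k_1k_2k_3)^4\Delta$. The last example shows that it is not identically zero, which is the theorem of \cite{Pekcan}.

\section{$N$-Soliton Solutions}

The planes $L(p_1),\dots,L(p_N)$ fail to span $\C^6$ exactly when all the $p_i$ lie on one curve
\begin{equation}\label{E}
C_c:\qquad
\begin{aligned}
c_0F+c_3sw+c_5w+c_6s+c_8&=0,\\
c_0G+c_3h+c_5v+c_6w+c_9&=0,
\end{aligned}
\end{equation}
with $c=(c_8:c_9:c_6:c_5:c_3:c_0)\in\mathbb P^5$. We call these the \emph{$E$-curves}. Their form is suggested by the invariants of degrees $5,6,8,9$ of the Weyl group of $E_6$, but we use no Lie theory. They include the curve $v=w=0$, with the KdV phase factor, and the curve $v=-s^2$, $w=0$, with the Sawada-Kotera phase factor.

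The \emph{$B$-curves} depend on three constants $a,g,w_0$ and are given by
\begin{equation}\label{B}
\eta^2=-2(s+2a),\qquad w=w_0+(s-a)\eta,\qquad v=-3a^2+(s-a)\eta^2-g\eta .
\end{equation}
Both families are invariant under shifts.

Substituting (\ref{XY}) shows that every vector $(\alpha,\beta,y_2,y_3,y_4,y_5)=\alpha X(p)+\beta Y(p)$ is a zero of the quartic
\begin{equation}\label{Q}
Q=\beta^3y_5-2\alpha^3y_4-6\beta^2y_2y_4+2\beta y_2^3-\alpha\beta y_3^2+2\alpha^2y_2y_3 .
\end{equation}
A plane on which $\alpha,\beta$ are independent is spanned, after a shift, by two vectors
\begin{equation}\label{plane}
(1,0,a,0,h_1,g_1),\qquad(0,1,g,b,h_2,g_2).
\end{equation}
On this plane, for $\beta=1$,
\begin{align}
Q={}&-2h_1\alpha^4+2(a^3+ab-h_2)\alpha^3+\big(2g(3a^2+b)-6ah_1\big)\alpha^2\nonumber\\
&+(g_1-6ah_2-6gh_1+6ag^2-b^2)\alpha+g_2-6gh_2+2g^3 .\label{Ql}
\end{align}
So $Q$ vanishes on the plane if and only if $g(3a^2+b)=0$ and $h_1,h_2,g_1,g_2$ take the values determined by (\ref{Ql}). We denote this plane by $\ell(a,b,g)$. Note that $\ell(a,b,0)=L(q)$, where $q$ has coordinates $(s,v,w)=(a,b,0)$.

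\begin{Le}\label{Bplane}
The planes $L(p)$ of the points of the $B$-curve $(a,g,0)$ meet $\ell=\ell(a,-3a^2,g)$. If $g\neq0$, no other plane $L(p)$ meets $\ell$.
\end{Le}
\textbf{Proof.} Since $Q$ determines $y_5$ when $\beta=1$, the vector $\alpha X(p)+Y(p)$ lies in $\ell$ if and only if
\[
\alpha(s-a)=g-w,\qquad\alpha w+v=-3a^2,\qquad\alpha sw+h=-2a^3 .
\]
Given the second equation, the third reads $w^2=-2(s-a)^2(s+2a)$. For $s\neq a$ these equations are (\ref{B}) with $\eta=w/(s-a)$, and the first claim follows by continuity. For $s=a$ they force $g=0$. Finally, $X(p)\in\ell$ means $s=a$, $w=0$, $(v+3a^2)^2=-6ag^2$, and such points satisfy (\ref{B}). $\Box$

\medskip
Three planes which meet a common plane span at most five dimensions. So by Theorem \ref{T1}, $H_3$ vanishes on every $B$-curve, as it does on every $E$-curve. To go further we need two lemmas.

\begin{Le}\label{closure}
At a general point of the hypersurface $R(p_1,p_2)=0$ we have $L(p_1+p_2)\subset L(p_1)+L(p_2)$.
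\end{Le}
\textbf{Proof.} The polynomial $R$ is linear in $v_2$ with coprime coefficients, so it is irreducible. Put $p_3=-p_1-p_2$. The set of these triples is irreducible and symmetric. A general one has $n_{ij}\neq0$ and $R(p_i,-p_j)\neq0$, as is shown by the example
\begin{equation}\label{example}
p_{1,2}=(1,3,\pm6),\quad p_1+p_2=(2,-15,0),\quad R(p_1,-p_2)=n_{12}=-144 .
\end{equation}
By (c) and Theorem \ref{T1}, $\Delta(p_1,p_2,q)$ and $\Delta(p_1,p_3,q)$ are proportional polynomials in $q$.

Let $c,c'$ be a basis of the annihilator of $L(p_1)+L(p_2)$, and let $\tilde c,\tilde c'$ be one for $L(p_1)+L(p_3)$. Up to nonzero factors, the two determinants are the pairings of $X(q)\wedge Y(q)$ with $c\wedge c'$ and with $\tilde c\wedge\tilde c'$. The fifteen $2\times2$ minors $M_{ij}$ of (\ref{XY}) are nonzero and weighted homogeneous. Their weights coincide only for the pairs $(M_{13},M_{24})$, $(M_{16},M_{45})$, $(M_{26},M_{35})$, $(M_{15},M_{34})$, which are
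\[
(w,-w),\qquad(G,\ \tfrac12w^3+s^3w),\qquad(-F,\ sh-sw^2),\qquad(h,\ sv-w^2).
\]
So the only linear relation among them is $M_{13}+M_{24}=0$. After rescaling $\tilde c$ we obtain, in the standard basis $e_i$,
\[
c\wedge c'-\tilde c\wedge\tilde c'=\lambda(e_1\wedge e_3+e_2\wedge e_4).
\]
If $\lambda\neq0$, the right side has rank four, so $c$ lies in the span of $e_1,\dots,e_4$. This is impossible because $n_{12}\neq0$. Hence the two annihilators coincide. $\Box$

\begin{Le}\label{count}
Let $C=-C\subset\C^3$ be a smooth irreducible affine curve on which $k$ has degree $d$, and $v=O(k^4)$, $w=O(k^3)$ at infinity. Suppose that $H_3=0$ on $C^3$, and that $R(p,\cdot)$ is not identically zero on $C$ for any $p\in C$. Suppose also that for general $p\in C$:

\smallskip\noindent
{\rm(i)} $R(p,p)\neq0$, and $A(p,\cdot)$ is finite at infinity and has at least $2d$ poles, counted with multiplicity;

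\smallskip\noindent
{\rm(ii)} the pole at $-p$ has order at most two, and every other pole $r$ is simple, with $k_p+k_r\neq0$ and $p+r\in C$.

\smallskip\noindent
Then $H_N=0$ on $C^N$ for all $N$.
\end{Le}
\textbf{Proof.} Let $N\geq4$ and assume the claim for smaller values. Fix general $p_1,\dots,p_{N-1}\in C$ and put $\Phi(r)=\Phi_N(p_1,\dots,p_{N-1},r)$. The functions $R(p_j,\cdot)R(p_j,-\,\cdot)$ for different $j$ have no common zeros with each other or with $k$. By (a),
\begin{equation}\label{parity}
\Phi(r)=\Phi(-r)\prod_jA(p_j,r).
\end{equation}

The function $\Phi$ can have poles on $C$ only at the poles of the $A(p_j,\cdot)$. At a pole $r\neq-p_1$ of $A(p_1,\cdot)$, the residues of the zero functions $\Phi_3(p_1,\cdot,p_j)$ vanish. By (d), the residue of $\Phi$ is then a multiple of $\Phi_{N-1}(p_1+r,p_2,\dots,p_{N-1})=0$. By (b), $H_N$ vanishes at $r=p_1$, and by symmetry it vanishes there to order at least two. So (\ref{parity}) shows that $\Phi$ is regular at $-p_1$ too. The same holds for each $p_j$, and $\Phi$ is regular on $C$.

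Now (\ref{parity}) gives at least $2d(N-1)$ zeros of $\Phi$, at the zeros of the $A(p_j,\cdot)$. By (a) and (b), $H_N$ is divisible by $k_r^2$ on $C$, which gives $2d$ more. On the other hand, $P(r)=0$ implies $P(r+q)=O(k_r^7)$ for any fixed vector $q$. So $\Phi$ has at most $7d$ poles at infinity. Since $2dN>7d$, we have $\Phi=0$. $\Box$

\begin{thm}\label{T2}
For every $N$, the polynomial $H_N$ vanishes when all the wave vectors lie on one $E$-curve or on one $B$-curve. Hence any $N$ nonresonant points of such a curve give an $N$-soliton solution of the KW equation.
\end{thm}
\textbf{Proof.} \emph{General $E$-curves.} Take $c_0=1$ and the other $c_j$ general. By Bertini's theorem $C_c$ is smooth. At infinity $v\sim v_\infty k^4$ and $w\sim w_\infty k^3$, where $F=G=0$ at $(s,v,w)=(1,v_\infty,w_\infty)$. This system has six simple solutions:
\begin{equation}\label{infty}
w_\infty=0,\ \ v_\infty=-3\pm\sqrt3,\qquad\mbox{or}\qquad w_\infty^2=-6(v_\infty+1),\ \ v_\infty=6\pm4\sqrt3 .
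\end{equation}
The closure of $C_c$ in the weighted projective space is a complete intersection, hence connected, and it is smooth. So $C_c$ is irreducible, and $d=6$.

As $r\to\infty$, we have $R(p,\pm r)\sim(6+4v_\infty-w_\infty^2)k_r^6$, and the coefficient is nonzero at all six points. Thus $A(p,r)\to1$, and $R(p,\cdot)$ has $36$ zeros. The function $m(p,\cdot)$ has $24$ zeros, and $A(p,r)=1-24k_pk_rm/R$. So for general $p$ there are at least $12$ poles. Also $R(p,p)=24s(3s^2+v)$ is not identically zero. This proves (i).

With primes denoting $d/dk$ along the curve,
\[
R(p,-r)=\big(6m(p,p)+2kv'-w'^2\big)(k_r-k_p)^2+\cdots .
\]
The coefficient is asymptotic to $(18+14v_\infty)k^4$ on the branches with $w_\infty=0$, so it is nonzero for general $p$. This gives the first part of (ii).

For the second part, consider the triples $(c,p,r)$ with $p,r\in C_c$ and $r\neq\pm p$. The pairs $(c,p)$ form a variety of dimension six, so only six-dimensional components of the set $R(p,r)=0$ matter. By Lemma \ref{pair} there are two kinds of triples.

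Those with $m=n=0$ form a $\mathbb P^2$-bundle over an open subset of the fourfold $m=n=0$. This fourfold is irreducible, because after eliminating $v_r$ its equation is linear in $v_p$ with coprime coefficients. The map $r\mapsto-r$ preserves the bundle and changes $A$ into $1/A$. So $A$ has no pole along it.

The remaining triples form a $\mathbb P^1$-bundle over an open subset of $\C^6$, on which $R$ has a reduced irreducible zero divisor. Therefore, for general $(c,p)$, the corresponding zeros $r$ are simple, and $(p,r)$ is a general point of the hypersurface $R=0$. Lemma \ref{closure} gives $p+r\in C_c$. Thus Lemma \ref{count} applies.

\emph{All $E$-curves.} Every $C_c$ has dimension at most one. For $c_0\neq0$, each value of $k$ gives finitely many points. For $c_0=0$, $c_3=1$, the equations determine $v$ and $w$ when $s\neq-c_5$, and allow at most two values of $w$ when $s=-c_5$. For $c_0=c_3=0$ they are linear in $s,v,w$, and the claim is clear. The set of $(c,p_1,\dots,p_N)$ with $p_i\in C_c$ is defined by $2N$ equations in $\mathbb P^5\times\C^{3N}$, so all its components have dimension at least $N+5$. Hence each of them dominates $\mathbb P^5$, and $H_N$ vanishes on it.

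\emph{$B$-curves.} By continuity we may assume $ag\neq0$. Then the curve is isomorphic to a smooth conic, and $d=2$. From (\ref{B}) we find
\begin{equation}\label{Bmn}
m_{12}=(s_1-a)(s_2-a)-\tfrac12g(\eta_1+\eta_2),\qquad n_{12}=-(\eta_1-\eta_2)^2m_{12}.
\end{equation}
So neither $R(p,\cdot)$ nor $R(p,p)$ vanishes identically. Write $k=\lambda-\tilde\lambda$ and $\eta=\sqrt6(\lambda+\tilde\lambda)$. The conic becomes $\lambda^2+\lambda\tilde\lambda+\tilde\lambda^2=-a/2$, and
\begin{gather*}
kw=w_0(\lambda-\tilde\lambda)+3\sqrt6(\lambda^4-\tilde\lambda^4),\qquad
ku=\tfrac{72}5(\lambda^5-\tilde\lambda^5)-2\sqrt6\,g(\lambda^2-\tilde\lambda^2),\\
A_{12}=\frac{(\lambda_1-\lambda_2)(\tilde\lambda_1-\tilde\lambda_2)}{(\lambda_1-\tilde\lambda_2)(\tilde\lambda_1-\lambda_2)} .
\end{gather*}
These are solitons of the Boussinesq reduction of the KP hierarchy \cite{JM}. Let $p=(\lambda,\tilde\lambda)$ and $\hat\lambda=-\lambda-\tilde\lambda$. The function $A(p,\cdot)$ tends to $1$ at infinity. It has a double pole at $-p$, and simple poles at $r=(\tilde\lambda,\hat\lambda)$ and $r=(\hat\lambda,\lambda)$. The formulas above show that the first three components of $p+r$ are those of the point $(\lambda,\hat\lambda)$, respectively $(\hat\lambda,\tilde\lambda)$. The fourth agrees because $P(p+r)=0$. Thus Lemma \ref{count} applies again. $\Box$

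\medskip
Note that for real $c$ with $c_0=1$ the branches with $w_\infty=0$ are real. Choosing $k_1\ll k_2\ll\cdots\ll k_N$ on them gives $A_{ij}>0$, and hence real nonsingular solutions.

\section{Classification of Soliton Solutions}

We start with a fact from linear algebra.

\begin{Le}\label{linalg}
Let $L_1,\dots,L_N$ be planes which span $\C^6$. Suppose that no two of them meet and that no three of them span $\C^6$. Then four of them, say $L_1,\dots,L_4$, span $\C^6$ and meet a unique common plane $\ell$. Every plane which meets all $L_i+L_j$, $1\le i<j\leq4$, meets $\ell$. In particular all the $L_i$ meet $\ell$.
\end{Le}
\textbf{Proof.} Choose $L_3$ and $L_4$ so that $L_1+L_2+L_3$ has dimension five and the four planes span $\C^6$. The space of relations $y_1+\dots+y_4=0$, $y_i\in L_i$, has dimension two. Its projection to $L_i$ has a kernel, because the other three planes are dependent. The projection is nonzero, since otherwise $L_i$ and any two of the others would span $\C^6$. So its image is a line. These four lines satisfy two independent relations, and hence span a plane $\ell$. Any plane meeting all four $L_i$ equals $(L_1+L_2)\cap(L_3+L_4)$, which gives uniqueness.

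The images of $L_1,\dots,L_4$ are coordinate axes in $\C^6/\ell$. A plane which meets all $L_i+L_j$ but not $\ell$ would project to a plane meeting all six coordinate planes. All its Pl\"ucker coordinates would vanish, which is impossible. $\Box$

\medskip
Two more families of curves appear if only the three-soliton conditions are imposed:
\begin{align*}
\mbox{(I)}\quad&(s,v,w)=(a+\xi^2,\ \mu-3a^2+\zeta^2,\ \xi\zeta),&&\zeta^2=-2(\xi^4+3a\xi^2+\mu),\\
\mbox{(II)}\quad&s\mbox{ constant},\quad v=U-3s^2,&&U^2+3sw^2=\varrho .
\end{align*}
Their parameters are $(a,\mu)$ and $(s,\varrho)$. The curve (I) is the set $m(p,q)=n(p,q)=0$, where $q$ has coordinates $(s,v,w)=(a,\mu-3a^2,0)$. For $\mu=0$ it is the $B$-curve $(a,0,0)$, with $\zeta=\xi\eta$.

\begin{pro}\label{triples}
Let $N\geq5$ and let $p_1,\dots,p_N$ be nonresonant, with $\Delta=0$ for every triple. Then, after a shift, they lie on one $E$-curve, one $B$-curve, one curve {\rm(I)} with $\mu\neq0$, or one curve {\rm(II)}.
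\end{pro}
\textbf{Proof.} Suppose that they lie on no $E$-curve. By Lemmas \ref{pair} and \ref{linalg}, the planes $L(p_i)$ meet a plane $\ell$ in $N\geq5$ distinct lines. Since $Q$ has degree four, it vanishes on $\ell$, and the same is true after any shift.

First let $\alpha,\beta$ be independent on $\ell$, so that $\ell=\ell(a,b,g)$ after a shift. If $g\neq0$, then $b=-3a^2$, and Lemma \ref{Bplane} gives a $B$-curve. If $g=0$, then $\ell=L(q)$. No $L(p_i)$ equals $\ell$, since it would meet the others. So Lemma \ref{pair} gives the curve (I) with $\mu=3a^2+b$.

Otherwise there is a fixed pair $(\alpha,\beta)$ such that the vectors $\alpha X(p_i)+\beta Y(p_i)$ lie on an affine line on which $Q=0$.

Let $\beta=0$, $\alpha=1$. The line lies on the quadric $y_4=y_2y_3$, so $w$ or $s$ is constant on it. If $w$ is constant, shift it to $0$. Then $G=0$ and the points $(s_i,F_i)$ are collinear, which gives an $E$-curve. If only $s$ is constant, then $F=U^2+3sw^2-3s^4$ is an affine function of $w$, and a shift gives (II).

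Let $\beta=1$. The cubic term of $Q$ along the line shows that $y_2$ is constant. The quadratic term then shows that $y_3$ is constant or $\alpha=0$. In the first case $\alpha s+w$ and $\alpha w+v$ are constant. In the second case $w=0$ after a shift, and the points $(v_i,h_i)$ are collinear. Both cases give $E$-curves. $\Box$

\medskip
It remains to evaluate the four-soliton condition on (I) and (II). On these curves every $L(p)$ meets a fixed plane $\ell$. For (I), $\ell=L(q)$ and the common vector is $\zeta X-\xi Y$. For (II), $\ell$ is spanned by $(1,0,s,0,0,\varrho-3s^4)$ and $(0,0,0,1,s,0)$, and the common vector is $X$. By (\ref{diff}) and (\ref{XY}), in a suitable basis of $\C^6/\ell$ the image of $L(p)$ is spanned by the following vector $\psi(p)$:
\begin{align*}
\mbox{(I)}\quad&\psi=\big(\xi,\ \zeta,\ \xi^2\zeta,\ \xi\zeta^2(2\xi^2+3a)\big),&&[ij]=\xi_i\zeta_j-\xi_j\zeta_i,\\
\mbox{(II)}\quad&\psi=(1,\ w,\ w^2,\ w^3+6swU),&&[ij]=w_i-w_j .
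\end{align*}
In both cases $n_{ij}=-[ij]^2$, and $[ij]=0$ implies that $L(p_i)$ and $L(p_j)$ meet. Put
\[
J=\det\big(\psi(p_1),\dots,\psi(p_4)\big)\prod_{i<j}[ij].
\]

\begin{Le}\label{four}
There are nonzero numbers $C_1,C_2$ such that $H_4=C_1\mu\,s_1s_2s_3s_4J$ on the curves {\rm(I)}, and $H_4=C_2s^4J$ on the curves {\rm(II)}.
\end{Le}
\textbf{Proof.} By (b) and Theorem \ref{T1}, $H_4|_{s_l=0}$ is a multiple of $H_3$ of the other three points, and is divisible by the other three $s_i$. Hence
\[
H_4=s_1s_2s_3s_4H'+\sum_lH_4|_{s_l=0}
\]
with a polynomial $H'$ of weight $36$. The sum vanishes on our curves.

In either family, let $\mathcal X\subset\C^{10}$ be the variety whose points consist of the two parameters and four points of the corresponding plane curve. It is a complete intersection of dimension six, homogeneous for positive weights. In (I) the weights of $\xi,\zeta,a,\mu$ are $1,2,2,4$. The general curve is smooth, and all the curves are reduced except (II) with $s=\varrho=0$. So $\mathcal X$ is smooth in codimension one, and therefore normal. We claim that $H'/J$ is regular on $\mathcal X$.

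On each component of each curve, the four entries of $\psi$ grow at different rates at infinity, and $\zeta/\xi$, respectively $w$, is nonconstant. So $J$ does not vanish identically on any component of a fibre of $\mathcal X$ over the parameter plane. It is therefore enough to compare orders on $\Gamma^4$ for a general curve $\Gamma$.

The divisors $[ij]=0$ are reduced. So is the divisor of $\det\psi$, by Bertini's theorem, since three general points of $\psi(\Gamma)\subset\mathbb P^3$ span a general hyperplane. There are three kinds of components of $J=0$.
\begin{itemize}
\item $L(p_i)=L(p_j)$. Here $J$ has order two. By (b) and symmetry, $H_4$ has order at least two.
\item $[ij]=0$ but $L(p_i)\neq L(p_j)$. Here $\psi(p_i)$ and $\psi(p_j)$ are in general not proportional, so $J$ has order one. By Lemma \ref{pair}, $R(p_i,\pm p_j)=0$, and thus $H_4=0$.
\item The other components of $\det\psi=0$. Here $J$ has order one. The four planes do not span $\C^6$, so $H_4=0$ by Theorem \ref{T2}.
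\end{itemize}
No $s_i$ vanishes identically on any of these components. This proves the claim.

In (I), $H_4$ also vanishes on the reduced divisor $\mu=0$, by Theorem \ref{T2} for $B$-curves. Hence $H'/(\mu J)$ in (I) and $H'/J$ in (II) are regular functions of weight zero. So they are constants.

Suppose that one of these constants is zero. The points $p_1,p_2$ of (\ref{example}) lie on the curve (I) with $(a,\mu)=(-2,3)$, and on the curve (II) with $(s,\varrho)=(1,144)$. Take the relevant curve. For $p=p_1,p_2,p_1+p_2$ and $r\to\infty$ on it, $R(p,\pm r)$ is asymptotic to $8(s_p+2)s_r^2$, respectively $-w_r^2$. So these functions are nonzero for general $r$.

Since $R(p_1,p_2)=0\neq R(p_1,-p_2)$ and $H_3=H_4=0$ on the curve, (d) gives $\Delta(p_1+p_2,r,r')=0$ for general $r,r'$ on it. By Lemma \ref{linalg}, applied to four general points of the curve, $L(p_1+p_2)$ meets $\ell$. In (I) this is false because $n(p_1+p_2,q)=-36$. In (II) it is false because $X(p_1+p_2)=(1,0,4,\dots)\notin\ell$. $\Box$

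\begin{thm}\label{T3}
Let $p_1,\dots,p_N$ be nonresonant wave vectors of the KW equation.

\smallskip\noindent
{\rm(1)} For $N=3$ they give a three-soliton solution if and only if they lie on one $E$-curve {\rm(\ref{E})}.

\smallskip\noindent
{\rm(2)} For $N\geq5$ they give an $N$-soliton solution if and only if they lie on one $E$-curve {\rm(\ref{E})} or on one $B$-curve {\rm(\ref{B})}.

\smallskip\noindent
In both cases the set of such $N$-tuples has dimension $N+5$.
\end{thm}
\textbf{Proof.} Part (1) is Theorem \ref{T1}, and sufficiency in (2) is Theorem \ref{T2}.

Suppose that $N\geq5$ points give a solution but lie on no $E$-curve or $B$-curve. By Proposition \ref{triples}, after a shift they lie on (I) with $\mu\neq0$ or on (II). By Lemma \ref{linalg}, four of the planes $L(p_i)$ span $\C^6$. For these four points $\det\psi\neq0$, and nonresonance gives $[ij]\neq0$ and $s_i\neq0$. By Lemma \ref{four}, $H_4\neq0$, a contradiction.

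The dimension is at most $N+5$ by counting parameters. For equality it is enough to show that a general $E$-curve is determined by three general points on it. If it were not, the whole curve would satisfy a second relation (\ref{E}), which we may take with $c_0=0$. On a branch with $w_\infty=0$ we have $h\sim(v_\infty+1)k^6$ and $v\sim v_\infty k^4$. So the second equation of (\ref{E}) forces $c_3=c_5=0$, and then the remaining coefficients vanish too. $\Box$

\begin{pro}\label{sharp}
There are nonresonant four-soliton solutions whose wave vectors lie on no $E$-curve and no $B$-curve. They cannot be extended to nonresonant five-soliton solutions.
\end{pro}
\textbf{Proof.} Fix distinct positive numbers $\alpha_1,\dots,\alpha_4$ with elementary symmetric functions $e_1,e_2,\dots$, and put $a=e_2/3$. For small $\epsilon$ and $\mu$, let $\ell$ be the plane (\ref{plane}) with
\[
g=0,\qquad b=\mu-3a^2,\qquad h_1=\epsilon,\qquad h_2=a^3+ab-\epsilon e_1,
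\]
and with $g_1,g_2$ chosen so that (\ref{Ql}) equals $-2\epsilon\prod(\alpha-\alpha_i)$. Define $p_i$ by $s_i=a+\delta_i$, $w_i=-\alpha_i\delta_i$, $v_i=b+\alpha_i^2\delta_i$, where
\[
\delta_i\big(\delta_i^2+(3a+\tfrac12\alpha_i^2)\delta_i+\mu\big)=\epsilon(\alpha_i-e_1).
\]
We take for $\delta_i$ the analytic continuation of the simple root $-3a-\alpha_i^2/2$ at $\epsilon=\mu=0$. Then $\alpha_iX(p_i)+Y(p_i)\in\ell$, so all four three-soliton conditions hold.

At $\epsilon=\mu=0$ the points lie on the $B$-curve $(a,0,0)$ with $\eta_i=-\alpha_i$. All $s_i$ are negative, so (\ref{R}) and (\ref{Bmn}) show that the points are nonresonant. Moreover $\det\psi$ is a nonzero multiple of
\[
\det(1,\ \alpha_i,\ \alpha_i^3,\ \alpha_i^6+9a\alpha_i^4+18a^2\alpha_i^2)=(\mathsf s_{(3,1)}+e_2^2)\prod_{i<j}(\alpha_j-\alpha_i)\neq0,
\]
where $\mathsf s_{(3,1)}>0$ is a Schur polynomial in the $\alpha_i$. So the four planes span $\C^6$, and $J\neq0$.

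For $\epsilon=0$ the points lie on (I). By Lemma \ref{four}, $H_4=0$ and $\partial H_4/\partial\mu\neq0$ at $\epsilon=\mu=0$. The implicit function theorem gives $\mu(\epsilon)$ with $H_4=0$. For small $\epsilon\neq0$ we obtain a nonresonant four-soliton solution whose planes span $\C^6$, so it lies on no $E$-curve. The only plane meeting the four planes is $\ell$, and $Q$ does not vanish on it. For a $B$-curve, the plane of Lemma \ref{Bplane}, suitably shifted, meets the planes $L(p)$ in infinitely many lines, so $Q$ vanishes on it. Hence the points lie on no $B$-curve. The last claim follows from Theorem \ref{T3}. $\Box$

\medskip
It is noted in \cite{Pekcan} that the $t$-, $y$-, and $z$-independent reductions of (\ref{KW}) also fail the three-soliton condition. In fact no single constraint on the wave vector can restore this condition.

\begin{cor}
The three-soliton condition does not hold identically on any irreducible algebraic surface of wave vectors on which $k\not\equiv0$.
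\end{cor}
\textbf{Proof.} The quadratic part of $R(p,-r)$ at $r=p$ is $6m(p,p)\,dk^2+2k\,dk\,dv-dw^2$. It is nondegenerate, so it does not vanish on a tangent plane. Also $R(p,p)\not\equiv0$ unless the surface is $v=-3s^2$, where $R$ contains the term $-(w_1-w_2)^2$ with $w_1,w_2$ free. So six general points of the surface are nonresonant. They depend on $12$ parameters, while Proposition \ref{triples} allows at most $11$. $\Box$

\medskip
The $z$-independent reduction is the KW equation associated with $D_4^{(3)}$. Here the classification is complete for all $N$.

\begin{cor}
Let $N\geq3$. Nonresonant wave vectors with $w_i=0$ give an $N$-soliton solution if and only if the points $(s_i,\ v_i^2+6s_i^2v_i+6s_i^4)$ are collinear or the points $(v_i,\ s_iv_i+s_i^3)$ are collinear.
\end{cor}
\textbf{Proof.} For $w=0$ the rows $X$ and $Y$ occupy complementary columns, so $\Delta=\pm\det(1,s_i,F_i)\det(1,v_i,h_i)$. Either collinearity gives an $E$-curve. Suppose that neither holds but a solution exists. By Lemmas \ref{pair} and \ref{linalg}, some four solitons give four distinct noncollinear points in each of the two planes. At most one of their triples is collinear in each plane. So some triple has $\Delta\neq0$, a contradiction. $\Box$

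\section{Conclusion}

We have found all nonresonant $N$-soliton solutions of the KW equation for $N=3$ and for $N\geq5$, and those of its $D_4^{(3)}$ reduction for all $N\geq3$. The obstruction to Hirota integrability is the determinant $\Delta$. Whenever it vanishes, the three wave vectors lie on a curve on which the soliton conditions of every order hold. Thus the multi-soliton solutions of Kac and Wakimoto and the non-integrability proved by Pekcan are consistent: arbitrarily many solitons can be superposed along suitable curves in the dispersion variety, but generic solitons of a surface cannot. Two cases are not covered. We have not treated resonant solutions, in which some $P(p_i\pm p_j)$ vanishes. For $N=4$ we have shown that exceptional solutions exist and that their planes $L(p_i)$ meet a common plane, but we have not parametrized all of them.

\end{document}
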